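\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\operatorname{GL}}

\begin{document}

\title[Making sutured handlebodies acyclic]{Taut sutured handlebodies can be made acyclic in bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fundamental group of a handlebody $H$ has a single finite-dimensional unitary representation that makes $(H,R_-)$ acyclic for every taut sutured structure on $H$. Its dimension is bounded explicitly in terms of the genus.
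\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\gamma)$ be a sutured $3$-manifold, so that the sutures $\gamma$ divide $\partial M$ into two surfaces $R_-$ and $R_+$. It is \emph{balanced} if $\chi(R_-)=\chi(R_+)$. A balanced sutured manifold is \emph{taut} if $M$ is irreducible and $R_\pm$ minimize the Thurston norm in $H_2(M,\gamma)$. We say that a representation $\alpha\colon \pi_1(M)\to\gl(n,\C)$ \emph{makes $(M,R_-)$ acyclic} if $H_*(M,R_-;\C^n_\alpha)=0$.

Friedl and Nagel \cite{FN14} determined the $3$-manifolds that are acyclic for some unitary representation. The relative version is due to Friedl and Kim \cite[Theorem~1.1]{FK13}: an irreducible balanced sutured manifold, other than a ball or a solid torus, is taut if and only if $H_1(M,R_-;\C^n_\alpha)=0$ for some unitary $\alpha$. Both results rest on Agol's virtual fibering theorem \cite{Ag08}. The representation is induced from a finite cover, and the proofs give no control over its dimension.

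It is natural to ask how large the dimension has to be. Agol and Dunfield \cite{AD20} conjectured that a representation to $\operatorname{SL}(2,\C)$ always suffices. They proved this for books of $I$-bundles and for a class of genus two handlebodies with one suture. Nichols \cite[Theorem~1.7]{Ni18} showed that in every genus $g\geq 3$ there are taut sutured handlebodies for which dimension one does not suffice. For handlebodies, the degree bounds of Derksen and Makam \cite{DM17} give an upper bound that is linear in the number of times the sutures cross a system of meridian disks. To our knowledge, no bound independent of the sutures was known in any genus $g\geq 3$.

We give such a bound in every genus. In fact one representation works for all sutures at once. We call a representation of a free group \emph{generic} if the entries of the matrices assigned to a free basis are algebraically independent over $\Q$. Almost every representation to $U(n)$ is generic.

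\begin{theorem}\label{mainthm}
For every $g\geq 2$ there is an integer $n(g)$ with the following property. Let $H$ be the handlebody of genus $g$ and let $\alpha$ be a generic representation of $\pi_1(H)$ of dimension at least $n(g)$. Then for every balanced sutured structure $\gamma$ on $H$ the following are equivalent:
\begin{enumerate}
\item $(H,\gamma)$ is taut,
\item $\alpha$ makes both $(H,R_-)$ and $(H,R_+)$ acyclic.
\end{enumerate}
\end{theorem}

For example, consider all Seifert surfaces of a given genus, for all knots in $S^3$, whose complements are handlebodies. By the theorem, one fixed unitary representation of a free group decides which of them have minimal genus.

We deduce Theorem \ref{mainthm} from a statement that does not involve tautness.

\begin{theorem}\label{thm:graph}
Let $H$ be the handlebody of genus $g\geq 2$ and let $\alpha$ be a generic representation of $\pi_1(H)$ of dimension $n\geq n(g)$. Then for every non-empty finite graph $\Gamma$ embedded in $\partial H$, every representation $\beta\colon\pi_1(H)\to\gl(k,\C)$ of any dimension $k\geq 1$, and every $i$, we have
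\[ \tfrac1n\dim H_i(H,\Gamma;\C^n_\alpha)\;\leq\;\tfrac1k\dim H_i(H,\Gamma;\C^k_\beta).\]
\end{theorem}

By results of Amitsur \cite{Am66} and Linnell \cite{Li93}, the minimum of the right-hand side is the $\ell^2$-Betti number $b_i^{(2)}(H,\Gamma)$. Thus one finite-dimensional representation computes all of these numbers exactly. We will not need this interpretation. See \cite{He18} for the relation between $\ell^2$-Betti numbers and tautness.

We also obtain a uniform form of the theorem of Friedl and Nagel for doubles.

\begin{corollary}\label{cor:double}
Let $N$ be the double along $R_-\cup R_+$ of a taut sutured handlebody of genus $g\geq 2$. Then $N$ can be made acyclic using a unitary representation of dimension $n(g)$.
\end{corollary}

Our value of $n(g)$ is given in (\ref{equ:ng}) and satisfies $\log\log n(g)=O(g^3\log g)$. We do not reach the dimension two proposed by Agol and Dunfield, or any bound independent of $g$. The proof uses in an essential way that $\pi_1(H)$ is free.

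Here is the idea of the proof. A relative cocycle assigns a vector to each point in which $\Gamma$ crosses a meridian disk. For a generic representation of dimension $n$, the rational coordinates of these vectors span a space $A_n$ of $\Q$-valued functions on the set of crossings. Suppose that the normalized Betti number stays constant while $n$ is repeatedly squared. Then tensor products show that each of the spaces $A_n$ contains the products of elements of the previous one. On the other hand $\Gamma$ is embedded in a surface, so its strands run in a bounded number of parallel bands, and this prevents $\dim A_n$ from growing steadily. Kneser's theorem then produces an indicator function in $A_n$. That function tells us where to cut the graph in order to proceed by induction.

Two ingredients have precedents. Jaikin-Zapirain \cite{Ja24} used tensor products to pass from $\ell^2$-ranks to subgroups of free groups, and Lemma \ref{lem:product} is a finite-dimensional relative of that idea. The perturbation of a matrix of maximal rank in Lemma \ref{lem:delete} is familiar from the theory of non-commutative rank, see \cite{IQS17,DM17}.

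Section \ref{section:placements} sets up the linear algebra of labelled graphs. In Section \ref{section:functions} we study the spaces $A_n$, and in Section \ref{section:boundary} we bring in the surface $\partial H$. The proofs of the results above are completed in Section \ref{section:proof}.

\subsection*{Conventions.}
We fix $g\geq 2$ and a free group $F$ on $g$ generators. The symbol $x$ always denotes one of these generators. Graphs are finite and may be disconnected. Representations are complex and finite-dimensional, and handlebodies are orientable.

\section{Generic representations and labelled graphs}\label{section:placements}

\subsection{Generic representations}
We view a representation of $F$ as a vector space $V$ with an automorphism $X$ for each generator $x$. For a letter $y=x^{\pm1}$ we write $Y=X^{\pm1}$.

Changes of free basis and passage to the dual are birational over $\Q$, so they preserve genericity. The group $U(n)^g$ is connected and Zariski dense in $\gl(n,\C)^g$. Hence a non-zero polynomial vanishes only on a null set of $U(n)^g$, and almost every unitary representation is generic.

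If $V=\C^n$ is generic, then $\Q(V)\subset\C$ denotes the field generated by the matrix entries. Two generic representations $V$ and $V'$ are \emph{independent} if all their entries together are algebraically independent. In this case
\begin{equation}\label{equ:disjoint}
\text{multiplication }\Q(V)\otimes_\Q\Q(V')\to\C\text{ is injective.}
\end{equation}

We will use Amitsur's theorem on generic matrices, see \cite{Am55} and \cite[Section~3.2]{Ro80}: if $V=\C^n$ is generic, then the matrices $X$ lie in a division subring $D(V)$ of $M_n(\Q(V))$. By Gaussian elimination, the complex rank of a block matrix with blocks in $D(V)$ is therefore $n$ times its row rank over $D(V)$.

\begin{lemma}\label{lem:path}
Let $V$ be generic of dimension $n\geq 2$ and let $y_1\cdots y_\ell$ be a reduced word. If $a_0,\dots,a_\ell\in\Q$ are not all zero, then
\[ a_0+a_1Y_1+a_2Y_2Y_1+\dots+a_\ell Y_\ell\cdots Y_1\]
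is invertible.
\end{lemma}

\begin{proof}
The sum lies in $D(V)$, so it suffices to show that it is non-zero. Since $V$ is generic, it is enough to check this for one representation of dimension $n$. By adding a trivial summand we may take $n=2$.

Pick $2g$ distinct lines $L_y\subset\C^2$, one for each letter $y$. Let $\pi_y$ be the projection with image $L_y$ and kernel $L_{y^{-1}}$. For $t\in\C^*$ the matrices $Y=t\pi_y+t^{-1}\pi_{y^{-1}}$ define a representation. Since the word is reduced, the product $\pi_{y_j}\cdots\pi_{y_1}$ is non-zero. So $Y_j\cdots Y_1$ is a Laurent polynomial in $t$ of top degree exactly $j$, and the sum is non-zero for some $t$.
\end{proof}

\subsection{Placements}
A \emph{labelled graph} $\Theta$ is a directed graph whose edges are labelled by generators of $F$. We denote by $\Theta^0$ the set of vertices, by $E$ the set of edges, and by $E_x$ the set of edges with label $x$. An edge $e$ runs from $o(e)$ to $t(e)$. Given a representation $V$ we define $\partial_V\colon V^{\Theta^0}\oplus V^g\to V^E$ by
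\[ \partial_V(p,c)(e)=p(t(e))-Xp(o(e))-c_x\qquad\text{for }e\in E_x.\]
We denote its kernel by $P(\Theta;V)$ and call the elements \emph{placements}. We abbreviate $p_e=p(o(e))$.

If $V$ is generic of dimension $n\geq 2$, then by Amitsur's theorem
\[\dim P(\Theta;V)=n\cdot d_n(\Theta)\]
for an integer $d_n(\Theta)$. The minors of $\partial_V$ are polynomials over $\Q$ in the matrix entries. Hence $d_n(\Theta)$ does not depend on $V$, and
\begin{equation}\label{equ:min}
\dim P(\Theta;W)\geq n\cdot d_n(\Theta)\quad\text{for every $W$ of dimension $n$.}
\end{equation}
A subrepresentation $W'\subset W$ gives an exact sequence
\begin{equation}\label{equ:exact}
0\to P(\Theta;W')\to P(\Theta;W)\to P(\Theta;W/W').
\end{equation}
Applying (\ref{equ:min}) to direct sums we see that $d_{n'}(\Theta)\leq d_n(\Theta)$ whenever $n$ divides $n'$.

The labels of the closed paths at a vertex of $\Theta$ form a subgroup of $F$. Up to conjugacy it depends only on the component, and we say that the component \emph{carries} this subgroup. A component is \emph{null} if it carries the trivial subgroup. We define
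\[ \kappa_n(\Theta)=d_n(\Theta)-\#\{\text{null components}\},\qquad \kappa_\infty(\Theta)=\min_{n\geq2}\kappa_n(\Theta).\]

\begin{lemma}\label{lem:kappa}
Let $V$ be generic of dimension $n\geq 2$. The space of all $c\in V^g$ that occur in a placement of $\Theta$ has dimension $n\cdot\kappa_n(\Theta)$. This space depends only on the conjugacy classes of the non-cyclic subgroups carried by the components of $\Theta$.
\end{lemma}

In particular $0\leq\kappa_n(\Theta)\leq g$, and $\kappa_n$ can only increase when we pass to a subgraph.

\begin{proof}
Given $c$, the affine maps $v\mapsto Xv+c_x$ define a right action of $F$ on $V$. Extending $c$ to a placement of a component amounts to choosing a fixed point of the subgroup which it carries. By Lemma \ref{lem:path} the linear part of a non-trivial element of $F$ does not have the eigenvalue $1$, so each such element has exactly one fixed point. This proves the second statement. It also shows that the placements with $c=0$ vanish on the components that are not null, whereas each null component contributes a copy of $V$. The first statement follows.
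\end{proof}

A labelled graph is \emph{folded} if every path without backtracking has a reduced label. It is \emph{reduced} if moreover all vertices have valence at least two and no component is a circle. Every component of a reduced graph carries a non-cyclic subgroup, so $\kappa_n=d_n$ for such graphs.

Any labelled graph has a \emph{reduction}. To obtain it we apply Stallings folds \cite{St83}, discard the components that carry cyclic or trivial subgroups, and retract each remaining component onto its core. By Lemma \ref{lem:kappa} this does not change $\kappa_n$.

\section{Coordinate functions}\label{section:functions}

\subsection{The spaces $A_n$}
Let $\Theta$ be a labelled graph and let $V$ be generic of dimension $n\geq2$. We view $\Q^E$ as an algebra under pointwise multiplication, equipped with the standard inner product. We write $\one_C$ for the indicator function of $C\subset E$.

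We call $a\in\Q^E$ an \emph{$n$-relation} if
\begin{equation}\label{equ:relation}
\sum_{e\in E_x}a_e=0\qquad\text{and}\qquad\sum_{e\in E_x}a_ep_e=0
\end{equation}
for all $x$ and all $(p,c)\in P(\Theta;V)$. We define $A_n=A_n(\Theta)\subset\Q^E$ to be the orthogonal complement of the space of $n$-relations.

The space $P(\Theta;V)$ is spanned by placements with coordinates in $\Q(V)$. So $A_n$ is spanned by the functions
\begin{equation}\label{equ:span}
\one_{E_x}\qquad\text{and}\qquad e\mapsto\one_{E_x}(e)\,\mu(p_e),
\end{equation}
where $(p,c)$ is such a placement and $\mu\colon\Q(V)^n\to\Q$ is $\Q$-linear. In particular $A_n$ contains the constant functions. Any two generic representations of dimension $n$ are related by an isomorphism of fields, so $A_n$ does not depend on $V$.

For a subspace $A\subset\Q^E$ we write $A^2$ for the span of all products of two elements of $A$.

\begin{lemma}\label{lem:product}
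Let $n'=n^2+2n$. If $d_n(\Theta)=d_{n'}(\Theta)$, then $A_n\subset A_n^2\subset A_{n'}$.
\end{lemma}

\begin{proof}
The first inclusion holds because $\one_E\in A_n$. We write $d=d_n(\Theta)$. Let $V$ and $V'$ be independent generic representations of dimension $n$. Let $(p,c)$ and $(p',c')$ be placements in them with coordinates in $\Q(V)$ and $\Q(V')$ respectively. We let $x$ act on $W=(V\otimes V')\oplus V\oplus V'$ by
\[ (u,v,v')\mapsto\big((X\otimes X')u+Xv\otimes c'_x+c_x\otimes X'v',\;Xv,\;X'v'\big).\]
Expanding $(Xp_e+c_x)\otimes(X'p'_e+c'_x)$ shows that the function $(p\otimes p',p,p')$, together with the vectors $(c_x\otimes c'_x,c_x,c'_x)$, is a placement in $W$.

If we specialize all $X'$ to the identity, then $V\otimes V'$ becomes $V^{\oplus n}$. Since $V$ and $V'$ are independent, it follows that $\dim P(\Theta;V\otimes V')\leq n^2d$. By (\ref{equ:exact}) we get $\dim P(\Theta;W)\leq n'd$. By our hypothesis and (\ref{equ:min}), the representation $W$ therefore lies in the open subset of $\gl(n',\C)^g$ on which the dimension of the space of placements is minimal.

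Over this subset the placements form a vector bundle, and the generic representations are dense. By continuity every $n'$-relation $a$ satisfies (\ref{equ:relation}) for the placements in $W$ as well. Thus for each $x$ the four sums
\[ \sum_{e\in E_x}a_e\,p_e\otimes p'_e,\qquad\sum_{e\in E_x}a_ep_e,\qquad\sum_{e\in E_x}a_ep'_e,\qquad\sum_{e\in E_x}a_e\]
vanish. By (\ref{equ:disjoint}) the first sum already vanishes in $\Q(V)^n\otimes_\Q\Q(V')^n$. Hence $\sum_{e\in E_x}a_e\mu(p_e)\mu'(p'_e)=0$ for all $\Q$-linear functionals $\mu$ and $\mu'$. So $a$ is orthogonal to the product of any two functions of the form (\ref{equ:span}), one taken from $V$ and one from $V'$. These products span $A_n^2$.
\end{proof}

The next lemma says that an edge which is singled out by $A_n$ imposes an equation that is independent of all the others.

\begin{lemma}\label{lem:delete}
Suppose that $d_n(\Theta)=d_{2n}(\Theta)$ and that $e_0$ is an edge with $\one_{\{e_0\}}\in A_n$. Let $\Theta-e_0$ be obtained by deleting $e_0$ and keeping its endpoints. Then $d_n(\Theta-e_0)=d_n(\Theta)+1$.
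\end{lemma}

\begin{proof}
Let $V$ and $V'$ be independent generic representations of dimension $n$ and let $x$ be the label of $e_0$. Let $\omega=(\omega_e)_{e\in E}$ be a linear form on $(V')^E$ that vanishes on the image of $\partial_{V'}$. We have to show that $\omega_{e_0}=0$, since then deleting $e_0$ lowers the rank of $\partial_{V'}$ by exactly $n$. We can assume that $\omega$ has coordinates in $\Q(V')$. Evaluating $\omega$ on $\partial_{V'}(0,c)$ gives
\begin{equation}\label{equ:sumzero}
\sum_{e\in E_x}\omega_e=0.
\end{equation}

Let $B\colon V\to V'$ be any linear map. We let $x$ act on $W=V'\oplus V$ by $(v',v)\mapsto(X'v'+Bv,Xv)$, and we let the other generators act diagonally. By (\ref{equ:min}) and our hypothesis,
\[ \dim P(\Theta;W)\geq 2n\,d_n(\Theta)=\dim P(\Theta;V')+\dim P(\Theta;V).\]
So by (\ref{equ:exact}) every placement $(p,c)$ in $V$ lifts to $W$. This means that the function which equals $Bp_e$ on $E_x$, and zero elsewhere, lies in the image of $\partial_{V'}$. Hence $\sum_{e\in E_x}\omega_e(Bp_e)=0$. Since $B$ is arbitrary we conclude that
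\begin{equation}\label{equ:orth}
\sum_{e\in E_x}\omega_e\otimes p_e=0.
\end{equation}

Now let $\mu'\colon\Q(V')^n\to\Q$ be $\Q$-linear. We put $a_e=\mu'(\omega_e)$ for $e\in E_x$ and $a_e=0$ otherwise. It follows from (\ref{equ:disjoint}), (\ref{equ:sumzero}) and (\ref{equ:orth}) that $a$ is an $n$-relation. Since $\one_{\{e_0\}}\in A_n$ we get $\mu'(\omega_{e_0})=0$. This holds for all $\mu'$, so $\omega_{e_0}=0$.
\end{proof}

\subsection{Cutting a graph}
From now on we mostly work in the dimensions
\[ n_i=3^{2^i}-1\qquad(i\geq0).\]
They are even and satisfy $n_{i+1}=n_i^2+2n_i$, so $2n_i$ divides $n_{i+1}$. We refer to $i$ as the \emph{level}, and we write $d^{(i)}$, $\kappa^{(i)}$ and $A^{(i)}$ for $d_{n_i}$, $\kappa_{n_i}$ and $A_{n_i}$. The numbers $d^{(i)}$ and $\kappa^{(i)}$ are non-increasing in $i$.

We need the following case of the Kneser theorem of Mirandola and Z\'emor \cite[Theorem~3.3]{MZ15}.

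\begin{theorem}\label{thm:kneser}
Let $A\subset\Q^E$ be a non-zero subspace and let $S=\{f\in\Q^E\mid fA^2\subset A^2\}$. Then $\dim A^2\geq2\dim A-\dim S$.
\end{theorem}

Let $C$ be a non-empty set of edges of $\Theta$ with the same label. We denote by $\Theta/C$ the labelled graph in which these edges, and accordingly their endpoints, are identified to a single edge $e_C$. We write $\Theta_C=\Theta/C-e_C$.

\begin{proposition}\label{prop:cut}
Let $\Theta$ be a non-empty reduced graph such that
\[ \kappa^{(j)}(\Theta)=\kappa^{(j+3)}(\Theta)\qquad\text{and}\qquad\dim A^{(j+3)}<\tfrac43\dim A^{(j)}.\]
Then there is a non-empty set $C$ of edges with the same label such that
\[ \kappa^{(j+1)}(\Theta_C)=\kappa^{(j+1)}(\Theta)+1\qquad\text{and}\qquad\kappa_\infty(\Theta_C)\leq\kappa_\infty(\Theta)+1.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:product} we have $A^{(i)}\subset(A^{(i)})^2\subset A^{(i+1)}$ for $j\leq i\leq j+2$. We first find the set $C$.

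\begin{claim}
There is a non-empty set $C\subset E$ such that $\one_C\in A^{(j+1)}$ and such that every function in $A^{(j+2)}$ is constant on $C$.
\end{claim}

We apply Theorem \ref{thm:kneser} to $A=A^{(j)}$ and write $q=\dim A$. The space $S$ is a subalgebra of $\Q^E$ containing $\one_E$. Hence it is spanned by the indicator functions of the blocks of a partition $E=C_1\sqcup\dots\sqcup C_h$. Since $\one_E\in A^2$, these functions lie in $A^2\subset A^{(j+1)}$. Moreover $\frac43q>\dim A^2\geq2q-h$, so $2h>\frac43q$. The spaces $\one_{C_r}A^{(j+2)}$ have disjoint supports and lie in $A^{(j+3)}$. Therefore
\[ \sum_{r=1}^h\dim\big(\one_{C_r}A^{(j+2)}\big)\leq\dim A^{(j+3)}<2h.\]
So one of these spaces is spanned by $\one_{C_r}$, and the claim holds with $C=C_r$.

The edges of $C$ have the same label, since $\one_{E_x}\in A^{(j+2)}$ for all $x$. By the claim, $p_e$ is constant on $C$ for every placement in a generic representation of level $j+1$ or $j+2$. Then $p(t(e))$ is constant on $C$ too. So at these two levels $\Theta$ and $\Theta/C$ have the same placements. It follows that $\one_{\{e_C\}}\in A^{(j+1)}(\Theta/C)$ and that
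\[ d^{(j+1)}(\Theta/C)=d^{(j+2)}(\Theta/C)=d^{(j+1)}(\Theta).\]
Since $n_{j+1}\mid 2n_{j+1}\mid n_{j+2}$, we can apply Lemma \ref{lem:delete} to $\Theta/C$. We obtain $d^{(j+1)}(\Theta_C)=d^{(j+1)}(\Theta)+1$. On the other hand, for every $n$ we have
\[ d_n(\Theta_C)\leq d_n(\Theta/C)+1\leq d_n(\Theta)+1.\]
It remains to prove that we may replace $d$ by $\kappa$.

\begin{claim}
The graph $\Theta_C$ has no null component.
\end{claim}

Suppose that $Z$ is a null component. Every component of $\Theta/C$ contains the image of a component of $\Theta$, so it carries a non-cyclic subgroup. If $Z$ contained no endpoint of $e_C$, then $Z$ would be a null component of $\Theta/C$. If it contained both endpoints, then $Z\cup e_C$ would be a component carrying a cyclic subgroup. So $Z$ is attached to the rest of $\Theta/C$ by the separating edge $e_C$.

Since $\Theta$ is reduced, there is a closed path in $\Theta$ with cyclically reduced label that passes through an edge of $C$. Its image enters $Z$ along $e_C$, runs through a closed path in $Z$, and leaves along $e_C$. The label of this subpath is a non-empty reduced word that is trivial in $F$. This contradiction proves the claim and the proposition.
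\end{proof}

\section{Graphs on the boundary of a handlebody}\label{section:boundary}

Throughout this section $H$ is the handlebody of genus $g$ and $\Gamma\subset\partial H$ is a non-empty graph. Contracting a maximal forest does not change the regular neighborhood of $\Gamma$ in $\partial H$. So we can assume that each component of $\Gamma$ has exactly one vertex.

\subsection{The labelled graph of $\Gamma$}
Consider systems of $g$ disjoint co-oriented disks $D_x$ that cut $H$ into a ball, and whose boundaries are transverse to $\Gamma$ and miss its vertices. We choose one that meets $\Gamma$ in as few points as possible. It identifies $\pi_1(H)$ with $F$. Each oriented edge of $\Gamma$ spells a word as it crosses the disks.

\begin{lemma}\label{lem:wave}
These words are reduced.
\end{lemma}

\begin{proof}
This is the classical wave argument. We cut $H$ open to a ball, whose boundary contains two copies $D_x^\pm$ of each disk. If a word is not reduced, then a subarc $a$ of an edge has both ends on one copy, say $D_x^+$, and is otherwise disjoint from the disks. A small neighborhood of $D_x^+\cup a$ in the sphere has two boundary circles, and one of them separates $D_x^+$ from $D_x^-$. We can replace $D_x$ by a disk bounded by this circle. This lowers the number of intersections with $\Gamma$ by at least two, a contradiction.
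\end{proof}

We delete the edges of $\Gamma$ that spell the empty word, and we subdivide and label the other edges according to their words. We denote the resulting labelled graph by $\Theta_\Gamma$.

\begin{lemma}\label{lem:h1}
Let $V$ be a local system on $H$, viewed as a representation by letting $X$ be the parallel transport along $x$. Then $H^i(H,\Gamma;V)=0$ for $i\neq1,2$, and
\[ \dim H^1(H,\Gamma;V)=\dim P(\Theta_\Gamma;V)-\dim V.\]
\end{lemma}

\begin{proof}
The disks give a homotopy equivalence from $H$ to a wedge of $g$ circles. Its restriction to $\Gamma$ is homotopic to the cellular map prescribed by the words. So the cohomology of the pair is computed by the algebraic mapping cone
\[ V\longrightarrow V^{\Theta_\Gamma^0}\oplus V^g\xrightarrow{\;(\partial_V,0)\;}V^E\oplus V^{E'},\]
where $E'$ is the set of deleted edges. The first map sends $v$ to the placement with $p\equiv v$ and $c_x=v-Xv$. It is injective because $\Gamma\neq\emptyset$.
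\end{proof}

\subsection{Strings}
Cutting and folding will take us out of the class of embedded graphs. We therefore work in the following larger class.

Let $\LL$ be the set of non-empty words spelled by oriented subarcs of edges of $\Gamma$. These words are reduced, and $\LL$ is closed under inverses and non-empty subwords. An \emph{$\LL$-graph} is a labelled graph with a set of distinguished vertices, called \emph{nodes}, that is obtained from its set of nodes by attaching paths with labels in $\LL$ along their endpoints. We call these paths \emph{strings}. For example, $\Theta_\Gamma$ is an $\LL$-graph with one node in each component. An $\LL$-graph $\Theta$ with $t$ nodes has $t-\chi(\Theta)$ strings.

\begin{lemma}\label{lem:reduce}
Let $\Omega$ be an $\LL$-graph with $t$ nodes. Then there is a reduced $\LL$-graph $\Theta$ with at most $t+2g$ nodes such that
\[ -\chi(\Theta)\leq g,\qquad\kappa_\infty(\Theta)=\kappa_\infty(\Omega),\qquad\kappa_n(\Theta)\geq\kappa_n(\Omega)\text{ for all }n\geq 2.\]
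\end{lemma}

\begin{proof}
Pick $r$ with $\kappa_r(\Omega)=\kappa_\infty(\Omega)$ and let $V$ be generic of dimension $r$. A placement is determined by $t+g$ vectors, namely the $c_x$ and the values of $p$ at the nodes. Each string imposes one linear equation on these vectors, with coefficients in $D(V)$. We choose $t+g-d_r(\Omega)$ strings whose equations form a row basis over $D(V)$. Let $\Omega'$ be the subgraph that consists of these strings and all the nodes, and let $\Theta$ be its reduction. Then $\kappa_n(\Theta)=\kappa_n(\Omega')\geq\kappa_n(\Omega)$ for all $n$, with equality for $n=r$. This gives the last two assertions.

We have $-\chi(\Omega')=g-d_r(\Omega')$, and $\Omega'$ has at most $d_r(\Omega')$ components that are trees. So the other components have total Euler characteristic at least $-g$. Folding does not decrease the Euler characteristic. Hence $-\chi(\Theta)\leq g$, and $\Theta$ has at most $2g$ vertices of valence greater than two.

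It remains to choose the nodes. Let $\Omega''$ be the folded graph after discarding components and before retracting onto the core $\Theta$. As nodes of $\Theta$ we take its vertices of valence greater than two, and the images of the nodes of $\Omega'$ under folding and retraction. Every component of $\Theta$ contains a node.

The strings of $\Omega'$ have reduced labels, so their images cover $\Omega''$ by paths without backtracking. In particular every vertex of $\Omega''$ of valence one is the image of a node. Consequently every point of $\Theta$ at which a tree of $\Omega''$ is attached is a node of $\Theta$. Now let $\sigma$ be one of the paths into which the nodes divide $\Theta$. Its interior vertices have valence two in $\Omega''$, and no image of a string ends at one of them. So the image of a string that crosses one edge of $\sigma$ crosses all of $\sigma$. Thus the label of $\sigma$ lies in $\LL$.
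\end{proof}

\subsection{Bands}
The next proposition is the step that makes our bound independent of the lengths of the words.

\begin{proposition}\label{prop:bands}
Let $\Theta$ be an $\LL$-graph with $s\geq1$ strings and let $m=3s+6g-6$. There is a set $\mathcal B$ of at most $m$ elements, together with subsets $\mathcal B_n\subset\mathcal B$ for $n\geq2$, such that the following statements hold:
\begin{enumerate}
\item If $A_n\subset A_{n'}$, then $\mathcal B_n\subset\mathcal B_{n'}$.
\item If $\mathcal B_n=\mathcal B_{n'}$, then $\dim A_{n'}\leq(m+g)\dim A_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By taking parallel copies of subarcs of $\Gamma$ we find $s$ disjoint arcs in $\partial H$, with endpoints off the disks, that spell the labels of the strings. Their crossings with $\partial D_x$ correspond to the edges in $E_x$. If $E_x\neq\emptyset$, then the crossings divide $\partial D_x$ into $|E_x|$ intervals, which we call \emph{gaps}. Altogether there are $|E|$ gaps.

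We cut $\partial H$ along the circles $\partial D_x$. This gives a planar surface with $2g$ boundary circles. The $s$ arcs are cut into $|E|-s$ properly embedded arcs and $2s$ end pieces. Since the labels are reduced, each properly embedded arc joins two different boundary circles, and so it is essential. Disjoint essential arcs in this surface fall into at most $6g-6$ parallelism classes. Hence there are at least $|E|-s-(6g-6)$ rectangles between consecutive parallel arcs. We discard the at most $2s$ rectangles that contain an end piece. At least $|E|-m$ rectangles remain.

Each remaining rectangle joins a side of a gap to a side of a gap, and each of the two sides of a gap meets at most one rectangle. The rectangles cannot close up into a cycle, since the long sides of such a cycle would form a closed curve inside a disjoint union of arcs. So the rectangles arrange the $|E|$ gaps into at most $m$ chains. We call these chains \emph{bands}, and we let $\mathcal B$ be the set of bands. The \emph{length} of a band is its number of gaps.

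The two sides of a band of length $\ell$ correspond to edge paths $e_1,\dots,e_\ell$ and $e'_1,\dots,e'_\ell$ in $\Theta$ with the same reduced label $y_1\cdots y_\ell$. Here $e_i$ and $e_i'$ are the ends of the $i$-th gap. Let $u_0,\dots,u_\ell$ and $u'_0,\dots,u'_\ell$ be the vertices of these paths. Given a placement we put $\delta_i=p(u_i)-p(u_i')$. The vectors $c_x$ cancel in these differences, so
\[ \delta_i=Y_i\cdots Y_1\delta_0,\qquad
p_{e_i}-p_{e_i'}=\begin{cases}\delta_{i-1}&\text{if }y_i=x,\\ \delta_i&\text{if }y_i=x^{-1}.\end{cases}\]
We let $\mathcal B_n$ be the set of bands for which $\delta_0\neq0$ for some placement in a generic representation of dimension $n$. Equivalently, some function in $A_n$ takes different values at $e_1$ and $e_1'$. This proves (1).

\begin{claim}
If $\mathcal B_n$ contains a band of length $\ell$, then $\dim A_n\geq\ell$.
\end{claim}

It suffices to show that if $\sum_ia_i(\one_{\{e_i\}}-\one_{\{e_i'\}})$ is an $n$-relation, then all $a_i$ vanish. Fix a generator $x$ and a placement with $\delta_0\neq0$. By (\ref{equ:relation}) we have
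\[ \sum_{y_i=x}a_i\delta_{i-1}+\sum_{y_i=x^{-1}}a_i\delta_i=0.\]
No subscript of $\delta$ occurs twice here, because the label does not contain $x^{-1}x$. By Lemma \ref{lem:path} all the coefficients are zero. This proves the claim.

Now suppose that $\mathcal B_n=\mathcal B_{n'}$. By the claim, the bands in this set contain at most $m\dim A_n$ gaps in total. Every function in $A_{n'}$ takes equal values at the two ends of any other gap. Since the gaps lie on $g$ circles and $\dim A_n\geq1$, we obtain
\[ \dim A_{n'}\leq g+m\dim A_n\leq(m+g)\dim A_n.\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

Let $k_0$ be the least integer with $(4/3)^{k_0}>16g^2$. We put
\begin{equation}\label{equ:ng}
\lambda=48g^2k_0\qquad\text{and}\qquad n(g)=g\cdot3^{2^{g\lambda}}+1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:graph}}
We keep the notation of Section \ref{section:boundary}. We say that a labelled graph $\Theta$ has \emph{excess at level $i$} if $\kappa^{(i)}(\Theta)>\kappa_\infty(\Theta)$. The following proposition turns a graph with excess into one with excess and larger $\kappa$, at the cost of $\lambda$ levels.

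\begin{proposition}\label{prop:step}
Let $\Theta$ be a reduced $\LL$-graph with $t$ nodes and at most $4g^2$ strings that has excess at a level $i\geq\lambda$. Then there is an $\LL$-graph $\Omega$ with at most $t+2$ nodes, and a level $i'\geq i-\lambda$, such that $\Omega$ has excess at level $i'$ and $\kappa^{(i')}(\Omega)>\kappa^{(i)}(\Theta)$.
\end{proposition}

\begin{proof}
The graph $\Theta$ is non-empty because it has excess. If $\kappa^{(i-\lambda)}(\Theta)>\kappa^{(i)}(\Theta)$, then we take $\Omega=\Theta$ and $i'=i-\lambda$. So we can assume that $\kappa^{(j)}(\Theta)$ is constant for $i-\lambda\leq j\leq i$. By Lemma \ref{lem:product} the spaces $A^{(j)}$ are increasing in this range.

We apply Proposition \ref{prop:bands}. In our case
\[ m+g\leq12g^2+7g-6\leq16g^2.\]
We divide the range from $i-\lambda$ to $i$ into $16g^2$ intervals of length $3k_0$. The sets $\mathcal B_{n_j}$ are increasing and have fewer than $16g^2$ elements, so they agree at the two ends of one of these intervals. Across that interval $\dim A^{(j)}$ grows by a factor of at most $16g^2<(4/3)^{k_0}$. Hence the interval contains levels $j$ and $j+3$ with $\dim A^{(j+3)}<\frac43\dim A^{(j)}$.

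Let $C$ be given by Proposition \ref{prop:cut}. We put $\Omega=\Theta_C$ and $i'=j+1$. Then
\[ \kappa^{(i')}(\Omega)=\kappa^{(i)}(\Theta)+1>\kappa_\infty(\Theta)+1\geq\kappa_\infty(\Omega).\]
As nodes of $\Omega$ we take the images of the nodes of $\Theta$ and the endpoints of $e_C$. The strings of $\Omega$ are then subpaths of strings of $\Theta$, so $\Omega$ is an $\LL$-graph.
\end{proof}

\begin{proposition}\label{prop:noexcess}
The graph $\Theta_\Gamma$ has no excess at level $g\lambda$.
\end{proposition}

\begin{proof}
Suppose that it has excess. Pick $r$ with $\kappa_r(\Theta_\Gamma)=\kappa_\infty(\Theta_\Gamma)$. In dimension $r$, the subspace of $V^g$ in Lemma \ref{lem:kappa} is the intersection of the corresponding subspaces for the components of $\Theta_\Gamma$. All partial intersections have dimension divisible by $r$, so at most $g$ components already give the full intersection. Their union is an $\LL$-graph with at most $g$ nodes. It has the same $\kappa_\infty$ as $\Theta_\Gamma$, so it still has excess at level $g\lambda$.

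We now construct, for $k=0,\dots,g$, a reduced $\LL$-graph $\Theta_k$ and a level $i_k\geq(g-k)\lambda$ such that
\begin{enumerate}
\item $\Theta_k$ has at most $3g+k(2g+2)$ nodes and $-\chi(\Theta_k)\leq g$,
\item $\Theta_k$ has excess at level $i_k$ and $\kappa^{(i_k)}(\Theta_k)\geq k+1$.
\end{enumerate}
For $k=0$ we apply Lemma \ref{lem:reduce} to the graph just found and put $i_0=g\lambda$. If $k<g$, then $\Theta_k$ has at most
\[ 4g+(g-1)(2g+2)\leq4g^2\]
strings. So we obtain $\Theta_{k+1}$ and $i_{k+1}$ by applying first Proposition \ref{prop:step} and then Lemma \ref{lem:reduce}. In the end we have $\kappa^{(i_g)}(\Theta_g)\geq g+1$, which contradicts Lemma \ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We write $d_r=d_r(\Theta_\Gamma)$, $d=\min_{r\geq2}d_r$ and $N=n_{g\lambda}$. By Proposition \ref{prop:noexcess} we have $d_N=d$, and by Lemma \ref{lem:kappa} we have $d_r\leq d+g$ for all $r\geq 2$.

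Let $n\geq n(g)=g(N+1)+1$. We write $n=aN+b$ with $2\leq b\leq N+1$. We apply (\ref{equ:min}) to the direct sum of $a$ generic representations of dimension $N$ and one of dimension $b$. This gives
\[ n\,d_n\leq aNd+b(d+g)=nd+bg<n(d+1).\]
Since $d_n$ is an integer, it follows that $d_n=d$.

If $W$ is any representation of dimension $k\geq1$, then (\ref{equ:min}) applied to $W\oplus W$ gives $\dim P(\Theta_\Gamma;W)\geq kd$. By Lemma \ref{lem:h1}, a generic representation of dimension $n$ therefore minimizes $\dim H^1(H,\Gamma;W)/\dim W$ among all representations $W$. It also minimizes the corresponding quotient for $H^2$, because the difference of the two quotients is $\chi(H,\Gamma)$. All other cohomology groups vanish. Finally, $H_i(H,\Gamma;W)$ is dual to $H^i(H,\Gamma;W^*)$, and the dual of a generic representation is generic.
\end{proof}

\subsection{Sutured handlebodies and their doubles}

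\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $\gamma$ is balanced we have $\chi(R_\pm)=\chi(H)=1-g$. In particular $R_\pm$ is a non-empty proper subsurface of $\partial H$, so it deformation retracts onto a non-empty graph.

Suppose that $(H,\gamma)$ is taut. By \cite[Theorem~1.1]{FK13} there is a representation $\beta$ with $H_1(H,R_-;\C^k_\beta)=0$. Theorem \ref{thm:graph} gives $H_1(H,R_-;\C^n_\alpha)=0$. The only other homology group that can be non-zero is $H_2$, and it vanishes because $\chi(H,R_-)=0$. Reversing the orientation of the sutures preserves tautness and exchanges $R_-$ and $R_+$. So $\alpha$ also makes $(H,R_+)$ acyclic.

Conversely, suppose that $\alpha$ makes $(H,R_-)$ acyclic. Then so does every generic representation of the same dimension, and in particular a unitary one. By \cite[Theorem~1.1]{FK13} the sutured manifold $(H,\gamma)$ is taut.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:double}]
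Let $\alpha\colon\pi_1(H)\to U(n(g))$ be generic and let $V$ be the corresponding local system on $H$. We put $V$ on both halves of $N$. We glue the two copies by the identity along $R_-$ and by $-1$ along $R_+$. This gives a unitary local system on $N$. Its Mayer--Vietoris sequence contains the maps
\[ H_i(R_-;V)\oplus H_i(R_+;V)\to H_i(H;V)\oplus H_i(H;V).\]
By Theorem \ref{mainthm} the inclusions identify $H_i(R_\pm;V)$ with $H_i(H;V)$. With these identifications the maps become $(u,v)\mapsto(u+v,u-v)$, up to sign. They are isomorphisms, so all twisted homology groups of $N$ vanish.
\end{proof}

\begin{thebibliography}{IQS17}

\bibitem[Ag08]{Ag08}
I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem[AD20]{AD20}
I. Agol and N. Dunfield, \emph{Certifying the Thurston norm via $\operatorname{SL}(2,\C)$-twisted homology}, in: What's next? The mathematical legacy of William P. Thurston, Ann. of Math. Stud. 205 (2020); arXiv:1501.02136.

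\bibitem[Am55]{Am55}
S. A. Amitsur, \emph{The $T$-ideals of the free ring}, J. London Math. Soc. 30 (1955), 470--475.

\bibitem[Am66]{Am66}
S. A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra 3 (1966), 304--359.

\bibitem[DM17]{DM17}
H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63.

\bibitem[FK13]{FK13}
S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, Math. Res. Lett. 20 (2013); arXiv:1209.0254.

\bibitem[FN14]{FN14}
S. Friedl and M. Nagel, \emph{$3$-manifolds that can be made acyclic}, arXiv:1412.4280.

\bibitem[He18]{He18}
G. Herrmann, \emph{Sutured manifolds and $\ell^2$-Betti numbers}, arXiv:1804.09519.

\bibitem[IQS17]{IQS17}
G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017), 717--763.

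\bibitem[Ja24]{Ja24}
A. Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem[Li93]{Li93}
P. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. 5 (1993), 561--576.

\bibitem[MZ15]{MZ15}
D. Mirandola and G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015); arXiv:1501.06419.

\bibitem[Ni18]{Ni18}
M. Nichols, \emph{Taut sutured handlebodies as twisted homology products}, arXiv:1810.07353.

\bibitem[Ro80]{Ro80}
L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[St83]{St83}
J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\end{thebibliography}

\end{document}
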